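\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{As}[Prop]{Assumption}

\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Prb}{\operatorname{\mathbb P}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{A Universal Central Limit Theorem for Fr\'echet Means\\
on Finite Dimensional Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every compact metric space of finite box dimension, the Fr\'echet mean of $n$
observations can be coupled with the minimizer of a Gaussian perturbation of the
Fr\'echet function. Relative to the size of the fluctuations, the error is of the
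optimal order $n^{-1/2}$, up to logarithms. The only hypothesis is a metric form of
nonsingular covariance. Nothing is assumed about curvature, cut loci, regularity or
growth of the Fr\'echet function, or uniqueness of its minimizer, and the bound is
uniform in the space and in the distribution. Thus one theorem covers classical, smeary,
sticky and nonunique means and the transitions between them. We verify the hypothesis
for all distributions of full support on Riemannian manifolds, on Alexandrov spaces, on
geodesically complete spaces with curvature bounded above and on polyhedra without any
curvature bound, and we discuss unbounded data and other loss functions.
\end{abstract}

\noindent{\it Key words and phrases:} Strong Gaussian approximation, smeariness,
stickiness, Ekeland's principle, log-concave functions, barycenters

\medskip
\noindent{\it AMS 2020 Subject Classification:} Primary 60D05, 60F05; Secondary 62R20, 53C23

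\section{Introduction, Earlier Work and Statement of Results}

A Fr\'echet mean of a random point $X$ in a metric space minimizes the expected squared
distance to $X$ \cite{F48}. The law of large numbers for these means holds in great
generality \cite{Z77,BP03}. The central limit theorem, on which statistical inference
rests, has instead been proved for one geometric situation at a time, and its form
changes with the situation.

On Riemannian manifolds, sample means are asymptotically normal if the mean is unique,
the Fr\'echet function has a nonsingular Hessian and the distribution behaves well near
the cut locus \cite{BP05,BL17,HLW24}. Lytchak and Huckemann \cite{LH25} removed one
standing hypothesis of this theory by showing that the cut locus of a mean is always a
null set. The other hypotheses can really fail. If the Hessian degenerates, convergence
is slower, which is called \emph{smeariness} \cite{EH19}. If it nearly degenerates, the
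normal approximation can be misleading up to very large sample sizes \cite{HEH24}. Means
need not be unique, see \cite{HL26}, and the Fr\'echet function need not be
$\mathcal C^1$ on any open set \cite{LH25}. Nakabayashi \cite{N26} recently proved a
central limit theorem for the gradient of the Fr\'echet function at the sample mean,
assuming a unique mean, Euclidean coordinates around it and $\mathcal C^{1,\alpha}$
regularity. The same paper contains a distribution on the circle for which no linear
scaling of the sample mean has a nondegenerate limit.

On singular spaces, sample means can be confined to a lower stratum, which is called
\emph{stickiness} \cite{H13,BLO18}. The most general limit theorem here is that of
Mattingly, Miller and Tran \cite{MMT23}. It requires a smoothly stratified space with an
upper curvature bound, a unique mean, a locally convex Fr\'echet function and further
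conditions on the measure.

We prove a single theorem for all of these situations. Since there may be neither a rate
nor a limit law, it has to compare the sample mean with a Gaussian object that depends
on $n$.

\begin{As}\label{as:global}
Unless stated otherwise, $(M,d)$ is a compact metric space of diameter at most $1$, and
$m\geq1$ is a number such that $M$ can be covered by at most $(2/r)^m$ closed balls of
radius $r$, for all $0<r\leq1$. Further, $X,X_1,X_2,\dots$ are independent and identically
distributed random points of $M$. We write $d_x=d(x,\cdot)$.
\end{As}

After rescaling, every compact space of finite upper box dimension qualifies. This
includes compact Riemannian manifolds, finite dimensional Alexandrov spaces, polyhedra,
and geodesically complete spaces with curvature bounded above \cite{LN19}.

\begin{Def}
Let $F=\E d_X^2$ and $F_n=\frac1n\sum_{i=1}^n d^2_{X_i}$. Let $G$ be the centered Gaussian
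field on $M$ with continuous paths and
$$\E\, G(p)G(q)=\Cov\big(d_X^2(p),d_X^2(q)\big)\,.$$
The minimizers $\mu$ of $F$ are the \emph{means}, the minimizers $\mu_n$ of $F_n$ are the
\emph{sample means}, and the minimizers $\gamma_n$ of $F+G/\sqrt n$ are the
\emph{Gaussian means}.
\end{Def}

The field $G$ exists by Dudley's theorem \cite[Corollary 2.2.8]{VW96}.

\begin{Def}\label{def:nondeg}
Set $\rho(p,q)^2=\Var\big(d_X^2(p)-d_X^2(q)\big)$. For $0<\sigma\leq1$ we call $X$
\emph{$\sigma$-nondegenerate} if
$$\rho(p,q)\geq\sigma\, d(p,q)\quad\text{for all }p,q\in U_\sigma:=\{F\leq\min F+\sigma\}\,,$$
and \emph{nondegenerate} if this holds for some $\sigma$.
\end{Def}

If $M$ is a Euclidean convex body, nondegeneracy says that $\Cov X$ is nonsingular, and
$\gamma_n$ is the projection to $M$ of $\E X+N/\sqrt n$ with $N\sim\mathcal N(0,\Cov X)$.
So the following theorem is a direct generalization of the classical one.

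\begin{Th}\label{th:main}
There is an absolute constant $C_0$ with the following property. Let $X$ be
$\sigma$-nondegenerate, let $n\geq3$ and $\varepsilon,\tau\in(0,1)$, and suppose that
$$\Delta:=\frac{C_0\,m^3\log^9(n/\tau)}{\sigma^2\varepsilon^2\sqrt n}\leq1\,.$$
Then $X_1,\dots,X_n$ and $G$ can be realized on one probability space in such a way that
for every $o\in M$, with probability at least $1-\varepsilon$, all sample means $\mu_n$ and
all Gaussian means $\gamma_n$ satisfy
\begin{equation}\label{eq:main}
d(\mu_n,\gamma_n)\leq\Delta\cdot\big(d(\gamma_n,o)+\tau\big)\,.
\end{equation}
\end{Th}

If $o$ is the mean, then $d(\gamma_n,o)$ is the size of the fluctuation, and
\eqref{eq:main} says that the error is smaller than that by the factor $\Delta$. The size
itself need not be known. The number $\tau$ is a resolution limit, which can be any
negative power of $n$ or even $\exp(-n^{1/20})$. The space and the distribution enter
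only through $m$ and $\sigma$, so both may vary with $n$. For a fixed distribution we get:

\begin{Cor}\label{cor:limit}
Let $X$ be nondegenerate and $\alpha>0$. There are couplings such that for every $o\in M$,
with probability tending to one,
$$d(\mu_n,\gamma_n)\leq\frac{\log^{10}n}{\sqrt n}\,\big(d(\gamma_n,o)+n^{-\alpha}\big)\,.$$
For measurable choices of $\mu_n$ and $\gamma_n$, the point $o$ may be replaced by an
independent copy of $\gamma_n$. If $r_n\geq n^{-\alpha}$ and one of the sequences
$d(\mu_n,o)/r_n$ and $d(\gamma_n,o)/r_n$ is tight, then so is the other, and
$d(\mu_n,\gamma_n)/r_n\to0$ in probability.
\end{Cor}

Hence, rescaled by $r_n$ in a chart or in a tangent cone, sample means and Gaussian means
have the same limit laws along every subsequence. The version with an independent copy is
the natural one when the mean is not unique.

Nondegeneracy is a mild condition. By a \emph{polyhedron} we mean a finite connected
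simplicial complex of Euclidean simplices, or of spherical simplices, with its length metric.

\begin{Th}\label{th:nondeg}
Let $M$ be a proper geodesic space, not necessarily compact, and let $X$ have finite second
moments.
\begin{enumerate}
\item[(a)] Let $M$ be a Riemannian manifold. Then $X$ is nondegenerate if and only if
$\Cov(\exp_\mu^{-1}X)$ is nonsingular for every mean $\mu$ and $X$ is not almost surely
equidistant from two distinct means. This holds whenever the support of $X$ has positive volume.
\item[(b)] Let $M$ be a polyhedron, or a finite dimensional Alexandrov space with curvature
bounded below, or a geodesically complete space with curvature bounded above. Then $X$ is
nondegenerate whenever all means lie in the interior of its support.
\end{enumerate}
\end{Th}

Part (a) uses the theorem of \cite{LH25}. In particular, Theorem \ref{th:main} applies to every
density on every closed manifold, and to every distribution of full support on every
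polyhedron. For polyhedra without a curvature bound we know of no earlier general limit theorem.

The idea of approximating an M-estimator by the optimizer of a Gaussian process appears in
the work of Imaizumi and Otsu \cite{IO} and, for finite parameter sets, in \cite{BFS24}. What
is new here is the relative error bound, of optimal order, at all scales at once and for
arbitrary $F$. It does not follow from a comparison of function values. Already in Euclidean
space, an error of $1/n$ in the value of $F_n$ locates the minimizer only up to $n^{-1/2}$,
which is the size of the fluctuation itself. One has to control \emph{slopes}.

The proof does this without coupling the two random functions. We run the same randomized
search on $F_n$ and on $F+G/\sqrt n$. The search returns a point at which the function has a
very small descending slope, as in Ekeland's principle (Section \ref{scn:ekeland}). It is
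designed so that the probability of each possible run is a log-concave function of the input.
For this reason the run has almost the same law for both inputs (Section \ref{scn:logconcave}),
and we may assume that both searches return the same point. Finally, randomness alone forces
either function to grow away from its minimizer (Section \ref{scn:growth}), so the common point
is close to both minimizers.

Theorem \ref{th:nondeg} is proved in Section \ref{scn:nondeg} and Theorem \ref{th:main} in
Section \ref{scn:conclusion}. In Section \ref{scn:discussion} we show that the order $n^{-1/2}$
is optimal and that neither $\sigma$ nor $\tau$ can be omitted, and we treat noncompact spaces
and other loss functions.

\section{Log-Concave Partitions of Unity}\label{scn:logconcave}

The letter $C$ denotes absolute constants, which may change from line to line. In Sections
\ref{scn:logconcave}--\ref{scn:growth}, $\xi$ is a bounded centered random vector in a finite
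dimensional Euclidean space $V$, with covariance $\Sigma$ and independent copies
$\xi_1,\xi_2,\dots$ Further, $n\geq3$,
$$S=\frac{\xi_1+\dots+\xi_n}{\sqrt n}\,,\qquad Z\sim\mathcal N(0,\Sigma)\,,\qquad
P_t\psi(x)=\E\psi(x+\sqrt t\,Z)\,,$$
and $D_y$ is the derivative in the direction $y\in V$. All functions on $V$ in this section are
smooth and bounded, with bounded derivatives. We first recall the Euclidean case of Hamilton's
gradient estimate \cite{Ha93}.

\begin{Lem}\label{lem:hamilton}
If $0<\psi\leq1$, $t>0$ and $v=\nabla\log P_t\psi(x)$, then
$t\,\langle v,\Sigma v\rangle\leq2\log\big(1/P_t\psi(x)\big)$.
\end{Lem}

\begin{proof}
Write $Z=\Sigma^{1/2}N$ with $N$ standard normal and set $\Psi=\psi(x+\sqrt tZ)$. Integration
by parts gives $u:=\sqrt t\,\Sigma^{1/2}v=\E[N\Psi]/\E\Psi$. By Jensen's inequality,
$$e^{|u|^2}\leq\E\big[e^{\langle u,N\rangle}\Psi\big]/\E\Psi\leq e^{|u|^2/2}/\E\Psi\,.\qedhere$$
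\end{proof}

In the next statement, Lindeberg's method with the usual Taylor bound would give
$\Lambda^3/\sqrt n$. Log-concavity reduces the power of $\Lambda$ to one. The statement is
related to the recent $n^{-1/2}$ bounds in the high dimensional central limit theorem for
rectangles \cite{LM26,CCKK26}, but we do not use those results.

\begin{Prop}\label{prop:clt}
Let $(\psi_i)_{i\in I}$ be finitely many positive log-concave functions on $V$ with
$\sum_i\psi_i=1$. Let $\varphi$ be a function and let $\ell_i$ be linear forms such that
\begin{equation}\label{eq:gradient}
D_y\varphi=\sum_{i\in I}\ell_i(y)\,\psi_i\quad\text{for all }y\in V\,.
\end{equation}
Suppose that, for some $\Lambda\leq\sqrt n$, we have $|\ell_i(y)|\leq\Lambda$ and
$|D_y\log\psi_i|\leq\Lambda$ for all $i$ and all $y$ in the support of $\xi$. Then
$$|\E\varphi(S)-\E\varphi(Z)|\leq C\,\Lambda\,(1+\log|I|)^{3/2}\,\frac{\log n}{\sqrt n}\,.$$
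\end{Prop}

\begin{proof}
Fix $k\in\{0,\dots,n-1\}$ and $x\in V$, and set $\tilde\varphi=P_{k/n}\varphi$ and
$\tilde\psi_i=P_{k/n}\psi_i$. These functions again satisfy all the hypotheses, with the same
$\ell_i$ and $\Lambda$. For log-concavity this is Pr\'ekopa's theorem \cite{P73}. Define
$$s_i(y)=D_y\log\tilde\psi_i(x)\,,\qquad
r_i(y)=\tilde\psi_i(x+y)-\tilde\psi_i(x)-D_y\tilde\psi_i(x)\,.$$
By \eqref{eq:gradient}, the remainder of the second order Taylor expansion of $\tilde\varphi$
at $x$ is
$$R(y)=\int_0^1\sum_i\ell_i(y)\,r_i(\theta y)\,d\theta\,.$$
Log-concavity gives $\tilde\psi_i(x+y)\leq\tilde\psi_i(x)e^{s_i(y)}$, and hence the one-sided bound
$$r_i(y)\leq\tfrac12\,\tilde\psi_i(x)\,s_i(y)^2e^{|s_i(y)|}\,.$$
Since $\sum_i\tilde\psi_i=1$, we have $\sum_ir_i(y)=0$. So $\sum_i|r_i(y)|$ is twice the sum of
the positive parts, and
\begin{equation}\label{eq:remainder}
|R(y)|\leq\max_j|\ell_j(y)|\cdot\sum_i\tilde\psi_i(x)\,s_i(y)^2e^{|s_i(y)|}\,.
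\end{equation}

Now let $y$ be $\xi/\sqrt n$ or $Z/\sqrt n$. The variance $v_i=\E s_i(y)^2$ is the same in both
cases. In the first case $|s_i(y)|\leq1$ and $|\ell_j(y)|\leq\Lambda/\sqrt n$. In particular,
$v_i\leq1$. In the second case $s_i(y)$ and $\ell_j(y)$ are centered normal variables, so
$$\E\big[s_i(y)^4e^{2|s_i(y)|}\big]\leq Cv_i^2\,,\qquad
\E\max_j\ell_j(y)^2\leq C(1+\log|I|)\,\Lambda^2/n\,.$$
Using the Cauchy--Schwarz inequality in the second case, we obtain in both cases
$$\E|R(y)|\leq\frac{C\Lambda\sqrt{1+\log|I|}}{\sqrt n}\,\sum_i\tilde\psi_i(x)\,v_i\,.$$
The last sum is at most $1$. For $k\geq1$, Lemma \ref{lem:hamilton} bounds it by
$$\frac2k\sum_i\tilde\psi_i(x)\log\frac1{\tilde\psi_i(x)}\leq\frac{2\log|I|}{k}\,.$$
The Taylor polynomials have the same expectation for both choices of $y$. Therefore, uniformly
in $x$,
\begin{equation}\label{eq:step}
\big|\E\tilde\varphi(x+\xi/\sqrt n)-\E\tilde\varphi(x+Z/\sqrt n)\big|
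\leq\frac{C\Lambda(1+\log|I|)^{3/2}}{(k+1)\sqrt n}\,.
\end{equation}
Set $T_k=\E P_{k/n}\varphi\big((\xi_1+\dots+\xi_{n-k})/\sqrt n\big)$, so that
$T_0=\E\varphi(S)$ and $T_n=\E\varphi(Z)$. Conditioning on $\xi_1,\dots,\xi_{n-k-1}$, we see
that $|T_k-T_{k+1}|$ is bounded by the right-hand side of \eqref{eq:step}. Summation over $k$
proves the claim.
\end{proof}

\section{A Randomized Variational Principle}\label{scn:ekeland}

In this section and the next, $(Q,d)$ is a finite metric space of diameter at most $1$ and
$V=\RR^Q$ is the space of functions on it. We fix an \emph{arbitrary} $f\in V$ and assume
\begin{equation}\label{eq:lip}
|\xi(a)-\xi(b)|\leq4\,d(a,b)\quad\text{for all }a,b\in Q\,.
\end{equation}

Ekeland's principle \cite{E74} produces points of small descending slope. Borwein and Preiss
\cite{BoP87} construct such points by repeatedly choosing an almost minimizer and penalizing
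the distance from it. We follow their scheme, but draw each almost minimizer from a Gibbs
distribution.

\begin{Prop}\label{prop:common}
Let $\varepsilon\in(0,1)$, let $J\geq2$ be an integer and let
$\lambda\geq\log\big(4(J+1)|Q|/\varepsilon\big)$. Then $S$, $Z$ and a random point $a\in Q$
can be realized on one probability space such that, with probability at least $1-\varepsilon$,
both $Y=f+S$ and $Y=f+Z$ satisfy
\begin{equation}\label{eq:ekeland}
Y(a)\leq Y(b)+\delta\,\big(d(a,b)+2^{-J}\big)\quad\text{for all }b\in Q\,,
\qquad\text{where}\quad\delta=\frac{CJ^{7/2}\lambda^{5/2}\log n}{\varepsilon\sqrt n}\,.
\end{equation}
\end{Prop}

\begin{proof}
Let $\beta>0$ be a parameter to be chosen later, and set $\theta=\lambda/\beta$ and $r_j=2^{-j}$.

\emph{Step 1: The search.} Given an input $z\in V$, start with $Y_0=Y=f+z$ and $B_0=Q$. For
$j=0,\dots,J$, draw $a_j\in B_j$ with probability proportional to $\exp(-\beta Y_j(a_j)/r_j)$,
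and put
$$Y_{j+1}=Y_j+2\theta\,d_{a_j}\,,\qquad B_{j+1}=\{b\in Q:\ d(a_j,b)\leq r_{j+1}\}\,.$$
We call $\omega=(a_0,\dots,a_J)$ the \emph{run} and $a_J$ its output.

At step $j$, a point at which $Y_j$ exceeds $\min_{B_j}Y_j+\theta r_j$ is drawn with probability
at most $e^{-\lambda}$. Hence, for every input, with probability at least
$1-(J+1)|Q|e^{-\lambda}\geq1-\varepsilon/4$,
\begin{equation}\label{eq:good}
Y_j(a_j)\leq\min_{B_j}Y_j+\theta r_j\quad\text{for }j=0,\dots,J\,.
\end{equation}
We claim that then $\min_{B_j}Y_j=\min_QY_j$ for all $j$. This is clear for $j=0$. If it holds
for $j$ and $b\notin B_{j+1}$, then
$$Y_{j+1}(b)>\min_QY_j+\theta r_j\geq Y_j(a_j)=Y_{j+1}(a_j)\,,$$
and $a_j\in B_{j+1}$. So it holds for $j+1$. Consequently $Y_J(a_J)\leq Y_J(b)+\theta r_J$ for
all $b\in Q$. As $Y_J-Y$ is $2J\theta$-Lipschitz, the output satisfies \eqref{eq:ekeland} with
$\delta=2J\theta$.

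\emph{Step 2: The law of the run.} Let $\Omega$ be the set of possible runs, which does not
depend on $z$. A run $\omega$ determines the sets $B_j$ and the functions $Y_j-z$. For
$b\in B_j$, let $p_{\omega,j,b}(z)$ be the probability of drawing $b$ at step $j$, after
$a_0,\dots,a_{j-1}$. This is the exponential of an affine function of $z$, divided by a sum of
such exponentials. Therefore it is log-concave, and
\begin{equation}\label{eq:logder}
D_y\log p_{\omega,j,b}=\frac\beta{r_j}\sum_{b'\in B_j}p_{\omega,j,b'}\cdot\big(y(b')-y(b)\big)\,.
\end{equation}
The set $B_j$ has diameter at most $2r_j$. So by \eqref{eq:lip} the absolute value of
\eqref{eq:logder} is at most $8\beta$ for $y$ in the support of $\xi$.

The run $\omega$ has probability $\pi_\omega=\prod_{j=0}^Jp_{\omega,j,a_j}$. Fix
$A\subset\Omega$ and set $\varphi=\sum_{\omega\in A}\pi_\omega$. Let $I$ be the set of triples
$i=(\omega,j,b)$ with $\omega\in\Omega$, $0\leq j\leq J$ and $b\in B_j$, and define
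$$\psi_i=\frac{\pi_\omega\,p_{\omega,j,b}}{J+1}\,,\qquad
\ell_i(y)=\mathbf 1_A(\omega)\,\frac{(J+1)\beta}{r_j}\,\big(y(b)-y(a_j)\big)\,.$$
The $\psi_i$ are log-concave with sum $1$, and \eqref{eq:logder} gives \eqref{eq:gradient}. The
bounds required in Proposition \ref{prop:clt} hold with $\Lambda=16J\beta$, because
$J+2\leq2J$. Also $\log|I|\leq2J\lambda$. Thus, if $16J\beta\leq\sqrt n$, there is an absolute
constant $C'\geq16$ with
$$|\E\varphi(S)-\E\varphi(Z)|\leq C'\beta J^{5/2}\lambda^{3/2}\,\frac{\log n}{\sqrt n}\,.$$
Choose $\beta$ such that the right-hand side equals $\varepsilon/2$. Then
$16J\beta\leq\sqrt n$, and $\delta=2J\lambda/\beta$ has the value stated in \eqref{eq:ekeland}.

\emph{Step 3: The coupling.} Let $\omega^S$ and $\omega^Z$ be the runs with the random inputs
$S$ and $Z$. Since $A$ was arbitrary, their laws differ by at most $\varepsilon/2$ in total
variation. Couple them so that they agree with probability at least $1-\varepsilon/2$. Then draw
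$S$ and $Z$ from their conditional laws given $\omega^S$ and $\omega^Z$, respectively. With
probability at least $1-\varepsilon$, the runs agree and both satisfy \eqref{eq:good}. Let $a$ be
the output of $\omega^S$.
\end{proof}

\section{Growth of Random Functions at Their Minimizers}\label{scn:growth}

Near-minimizers of a Gaussian process with an arbitrary drift are known to lie close to the
minimizer, see \cite{BBDSW24} and, for sharp bounds, \cite{O26}. For empirical processes see
\cite{CR06}. We need a version that holds at all scales and for $S$ as well as for $Z$. It takes
the place of the growth conditions on $F$ that are usually assumed. Write $\rho(a,b)$ for the
standard deviation of $\xi(a)-\xi(b)$.

\begin{Prop}\label{prop:growth}
Let $W$ be $S$ or $Z$, and let $Y=f+W$. Let $\sigma,\tau\in(0,1]$, $\delta\geq n^{-1/2}$,
$\lambda\geq\log|Q|$ and $o\in Q$. There is a random variable $H\geq0$, determined by $W$, with
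$$\E H\leq C\,\delta\,\sigma^{-2}\sqrt\lambda\,\log(4/\tau)\,,$$
such that for every minimizer $b$ of $Y$ and every $a\in Q$ with $\rho(a,b)\geq\sigma d(a,b)$,
\begin{equation}\label{eq:growth}
Y(a)-Y(b)\geq\delta\Big(2\,d(a,b)-H\cdot\big(d(a,o)+d(b,o)+\tau\big)\Big)\,.
\end{equation}
\end{Prop}

\begin{proof}
The idea is to add a few more observations. On average this hardly lowers the minimum, whereas a
near tie between distant points would lower it noticeably.

Write $W=(\zeta_1+\dots+\zeta_n)/\sqrt n$, where the $\zeta_i$ are independent copies of $\xi$ or
of $Z$. Set
$$k=\lceil64\,n\delta^2/\sigma^2\rceil\,,\qquad W'=(\zeta_{n+1}+\dots+\zeta_{n+k})/\sqrt n\,.$$
Then $k\sigma^2\geq64$ and $k/n\leq65\,\delta^2/\sigma^2$. Let $\E'$ denote expectation over $W'$
only. For $r>0$, let $B$ be the closed ball of radius $r$ around $o$, and define
$$\Phi(z)=\min_B(f+z)\,,\qquad H_r=\Phi(W)-\E'\Phi(W+W')\,.$$
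Since $\Phi$ is concave, $H_r\geq0$.

\emph{Upper bound.} By exchangeability, $\E[(1+k/n)W\mid W+W']=W+W'$. So Jensen's inequality gives
$$\E\Phi(W+W')\geq\E\Phi\big((1+k/n)W\big)\geq\E\Phi(W)+\frac kn\,\E\min_B\big(W-W(o)\big)\,,$$
where we also used $\E W(o)=0$. By \eqref{eq:lip} and Hoeffding's lemma, $W(a)-W(o)$ is
sub-Gaussian with variance proxy $(4r)^2$ for all $a\in B$. Hence
\begin{equation}\label{eq:upper}
\E H_r\leq\frac kn\cdot4r\sqrt{2\lambda}\leq C\,\delta^2\sigma^{-2}\sqrt\lambda\;r\,.
\end{equation}

\emph{Lower bound.} Let $a\neq b$ be as in the statement, and suppose that $a,b\in B$. Set
$T=W'(b)-W'(a)$ and $\rho=\rho(a,b)$. Then $\E'T^2=k\rho^2/n$, and \eqref{eq:lip} gives
\begin{equation}\label{eq:fourth}
n^2\,\E'T^4\leq3k^2\rho^4+16k\,d(a,b)^2\rho^2\leq4k^2\rho^4\,.
\end{equation}
In the Gaussian case the term $16k\,d(a,b)^2\rho^2$ is not needed. By H\"older's inequality,
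$$\E'T_+=\tfrac12\E'|T|\geq\frac{(\E'T^2)^{3/2}}{2\,(\E'T^4)^{1/2}}
\geq\frac\rho4\sqrt{\frac kn}\geq2\delta\,d(a,b)\,.$$
Now $\Phi(W)=Y(b)$. Comparing only the points $a$ and $b$, we find
$$\Phi(W+W')\leq Y(b)+W'(b)-\big(T-(Y(a)-Y(b))\big)_+\,.$$
Since $Y(a)\geq Y(b)$, it follows that
\begin{equation}\label{eq:lower}
H_r\geq2\delta\,d(a,b)-\big(Y(a)-Y(b)\big)\,.
\end{equation}

\emph{All scales.} Let $H=\frac2\delta\sum_rH_r/r$, where $r$ runs through those numbers
$\tau,2\tau,4\tau,\dots$ that are at most $6$. The bound on $\E H$ follows from \eqref{eq:upper}.
The number $R=d(a,o)+d(b,o)+\tau$ lies in $[\tau,3]$, so one of these radii satisfies
$R\leq r\leq2R$. For this radius $a,b\in B$ and $H_r\leq\delta HR$. Thus \eqref{eq:lower} gives
\eqref{eq:growth}. The case $a=b$ is trivial.
\end{proof}

\section{Nondegeneracy on Manifolds and Singular Spaces}\label{scn:nondeg}

This section proves Theorem \ref{th:nondeg}, under its assumptions. The sublevel sets of $F$ are
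compact and $\rho$ is continuous. Therefore $X$ is nondegenerate if and only if:
\begin{enumerate}
\item[(N1)] $\rho(\mu,\mu')>0$ for any two distinct means $\mu,\mu'$.
\item[(N2)] $\limsup_k\rho(p_k,q_k)/d(p_k,q_k)>0$ whenever $p_k\neq q_k$ converge to the same mean.
\end{enumerate}
As $F(\mu)=F(\mu')$, we have $\rho(\mu,\mu')=0$ exactly if $d(X,\mu)=d(X,\mu')$ almost surely.

\begin{proof}[Proof of Theorem \ref{th:nondeg} (a)]
The main theorem of \cite{LH25} states that $X$ almost surely avoids the cut locus of any given
mean $\mu$. So $d_X^2$ is almost surely smooth near $\mu$, with gradient $-2\exp_\mu^{-1}X$ at
$\mu$. Let $p_k\neq q_k$ converge to $\mu$. Along a subsequence, $(p_k-q_k)/|p_k-q_k|$ converges in
normal coordinates to a unit vector $u$, and every unit vector arises in this way. Then
$$\frac{d_X^2(p_k)-d_X^2(q_k)}{d(p_k,q_k)}\longrightarrow-2\,\langle\exp_\mu^{-1}X,u\rangle$$
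almost surely. The quotient is eventually bounded by $2d(X,\mu)+1$, so it also converges in $L^2$.
Hence (N2) is equivalent to nonsingularity of $\Cov(\exp_\mu^{-1}X)$ at all means.

If the covariance is singular, then the support of $X$ lies in the closed set
$$\{\exp_\mu v:\ \langle v,u\rangle=c\,,\ |v|=d(\mu,\exp_\mu v)\}$$
for some unit vector $u$ and some $c\in\RR$. This set has volume zero. If (N1) fails, the support
lies in the zero set of $d_\mu^2-d_{\mu'}^2$. Outside the two cut loci, which have volume zero, this
function is smooth, with gradient $2(\exp_x^{-1}\mu'-\exp_x^{-1}\mu)\neq0$ at $x$. So its zero set
has volume zero as well.
\end{proof}

For singular spaces we use the following notion.

\begin{Def}
\emph{Distances separate at} $\mu\in M$ if for every $r>0$ and all sequences $p_k\neq q_k$
converging to $\mu$, there are $c>0$ and a nonempty open set $O\subset B_r(\mu)$ such that, along a
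subsequence,
\begin{equation}\label{eq:sep}
|d_x(p_k)-d_x(q_k)|\geq c\,d(p_k,q_k)\quad\text{for all }x\in O\,.
\end{equation}
\end{Def}

If such sequences exist, then $\mu$ is not isolated. So we can always shrink $O$ until it has
positive distance from $\mu$.

\begin{Lem}\label{lem:sep}
If every mean is an interior point of the support of $X$ at which distances separate, then $X$ is
nondegenerate.
\end{Lem}

\begin{proof}
With positive probability, $X$ is closer to a mean $\mu$ than to a given $\mu'\neq\mu$. This gives
(N1). For (N2), choose $O$ as in \eqref{eq:sep} inside the support and at distance $s>0$ from $\mu$.
For large $k$ in the subsequence, the quotient $|d_x^2(p_k)-d_x^2(q_k)|/d(p_k,q_k)$ is at least $cs$
for $x\in O$ and at most $cs/2$ for $x\in B_{cs/8}(\mu)$. Both sets have positive probability, so
$\rho(p_k,q_k)/d(p_k,q_k)$ is bounded away from zero.
\end{proof}

\begin{Lem}\label{lem:poly}
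Distances separate at every point of a polyhedron.
\end{Lem}

\begin{proof}
We use induction on the dimension. In dimension zero there is nothing to prove. A small ball
around $\mu$ is isometric to a ball around the apex of the Euclidean or spherical cone over the link
$\Gamma$ of $\mu$ \cite[Chapter I.7]{BH99}. The components of $\Gamma$ are spherical polyhedra of
smaller dimension. We write $|uv|$ for the distance in $\Gamma$, truncated at $\pi$.

In polar coordinates let $p_k=(s_k,u_k)$ and $q_k=(t_k,v_k)$. We may assume that $s_k\geq t_k$, that
$v_k=u_k$ if $t_k=0$, and that $u_k\to u$ and $v_k\to v$. By the law of cosines,
$e_k:=d(p_k,q_k)$ is comparable to $(s_k-t_k)+t_k|u_kv_k|$. Let $r$ be small and let $x=(r',w)$ with
$r/2<r'<r$. The law of cosines also shows that, uniformly in $x$,
\begin{align*}
d_x^2(p_k)-d_x^2(q_k)&=-2r'\chi_k(w)+o(e_k)&&\text{in the Euclidean case,}\\
\cos d_x(p_k)-\cos d_x(q_k)&=\sin(r')\,\chi_k(w)+o(e_k)&&\text{in the spherical case,}
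\end{align*}
where
$$\chi_k(w)=(s_k-t_k)\cos|wu_k|+t_k\big(\cos|wu_k|-\cos|wv_k|\big)\,.$$
So it suffices to find a nonempty open subset of $\Gamma$ on which $|\chi_k|\geq c\,e_k$ along a
subsequence. After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $u\neq v$.} For $w$ near $u$ and large $k$, the coefficients of $s_k-t_k$ and of $t_k$
in $\chi_k(w)$ are both bounded below by a positive constant.

\emph{Case 2: $u=v$ and $(s_k-t_k)/e_k$ is bounded away from zero.} If $|wu|<\eta$ and $k$ is large,
the second summand of $\chi_k(w)$ has absolute value at most $2\eta\,t_k|u_kv_k|$. For small $\eta$
the first summand dominates.

\emph{Case 3: $u=v$ and $s_k-t_k=o(e_k)$.} Then $u_k\neq v_k$ for large $k$, and $t_k|u_kv_k|$ is
comparable to $e_k$. By induction, there is a nonempty open set of points $w$ with
$0<\eta\leq|wu|\leq1$ and $\big||wu_k|-|wv_k|\big|\geq c\,|u_kv_k|$ along a subsequence. On this set
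the second summand is comparable to $e_k$ in absolute value, while the first is $o(e_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nondeg} (b)]
By Lemmas \ref{lem:sep} and \ref{lem:poly}, it remains to show that distances separate at a mean
$\mu$ under either curvature bound. Let $r$ be small.

Let $M$ be geodesically complete with curvature bounded above. Extend the geodesic from $p_k$ to
$q_k$ by the length $r/2$, to a point $x_k$. Along a subsequence, $x_k$ converges. Let $O$ be a small
ball around the limit. By comparison, for $x\in O$ and large $k$ the angle at $q_k$ between $x$ and
$x_k$ is at most $\pi/4$. So the angle at $q_k$ between $x$ and $p_k$ is at least $3\pi/4$, and the
same is true of the comparison angle. The law of cosines in the model plane now gives \eqref{eq:sep}.

Let $M$ be an Alexandrov space of dimension $l$. By \cite{Y12}, see also \cite{LG20}, the logarithm of
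$X$ at $\mu$ lies almost surely in a closed subcone of $T_\mu M$ that is isometric to a Hilbert space.
If $x$ is an interior point of a shortest curve starting at $\mu$, then the directions from $\mu$ to
points converging to $x$ converge to the direction of this curve. As the support of $X$ contains a
neighborhood of $\mu$, the subcone contains all such directions, and they are dense. Thus $T_\mu M$
is Euclidean.

Hence $\mu$ has arbitrarily good strainers in $B_r(\mu)$, and small perturbations of a strainer are
strainers. By \cite[Theorem 9.4]{BGP92} there are open balls $O_1,\dots,O_l\subset B_r(\mu)$ and a
neighborhood of $\mu$ on which $(d_{x_1},\dots,d_{x_l})$ is $2$-bi-Lipschitz for every choice of
$x_i\in O_i$. For large $k$, one of the sets $O_i$ must then satisfy \eqref{eq:sep} with
$c=1/(2\sqrt l)$, for otherwise we could choose a violating point in each of them. Along a
subsequence it is always the same $O_i$.
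\end{proof}

\section{Conclusion}\label{scn:conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $L=\log(n/\tau)\geq1$. The constant $C_0$ is chosen last and large. Then $\Delta\leq1$ implies
that $n$ is large and that $\varepsilon\geq1/n$.

Put $\eta=\tau/n^3$. Let $Q\subset M$ be an $\eta$-net with $\log|Q|\leq4mL$, and write $p'$ for a
point of $Q$ nearest to $p\in M$. Let $f=\sqrt nF$ and $\xi=d_X^2-F$, both restricted to $Q$. Every
$d_x^2$ is $2$-Lipschitz, so \eqref{eq:lip} holds. On $Q$ we have
$$Y^S:=f+S=\sqrt n\,F_n\,,\qquad Y^Z:=f+Z=\sqrt n\,F+G\,,$$
and the function $\rho$ of Section \ref{scn:growth} is that of Definition \ref{def:nondeg}. Let $b^S$
and $b^Z$ be minimizers of $Y^S$ and $Y^Z$ on $Q$.

Apply Proposition \ref{prop:common} with $\varepsilon/4$ in place of $\varepsilon$, with
$J=\lceil\log_2(n/\tau)\rceil$ and with $\lambda=CmL$. We may increase $\delta$ to
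$$\delta=\frac{C_1m^{5/2}L^7}{\varepsilon\sqrt n}\in[n^{-1/2},1]\,.$$
Extend the coupling by drawing $X_1,\dots,X_n$ and $G$ from their conditional laws given $S$ and $Z$,
respectively. This coupling does not depend on $o$.

Now fix $o$, and let $H^S$ and $H^Z$ be given by Proposition \ref{prop:growth} for the point $o'$.
Each of the following four statements fails with probability at most $\varepsilon/4$.
\begin{enumerate}
\item[(i)] The point $a$ of Proposition \ref{prop:common} satisfies \eqref{eq:ekeland} for $Y^S$ and $Y^Z$.
\item[(ii)] $|G(p)-G(q)|\leq n\eta$ whenever $d(p,q)\leq\eta$.
\item[(iii)] The oscillations of $S$ and $Z$ on $Q$ are at most $C\sqrt\lambda/\varepsilon$.
\item[(iv)] $H^S,H^Z\leq h:=C_2\,m^3L^9/(\sigma^2\varepsilon^2\sqrt n)$.
\end{enumerate}
Indeed, (ii)--(iv) follow from Markov's inequality. For (ii), Dudley's bound
\cite[Corollary 2.2.8]{VW96} shows that the expected modulus of continuity is at most
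$C\eta\sqrt{mL}$. For (iii), the expected oscillations are at most $8\sqrt{2\lambda}$. For (iv), use
Proposition \ref{prop:growth}. We assume (i)--(iv) from now on, and we take $C_2\geq1$ and
$C_0\geq200\,C_2$, so that $1/n\leq h\leq\Delta/200$.

Let $\mu_n$ be any sample mean and $\gamma_n$ any Gaussian mean. By the Lipschitz bound and (ii),
$$Y^S(\mu_n')\leq Y^S(b^S)+2\sqrt n\,\eta\,,\qquad
Y^Z(\gamma_n')\leq Y^Z(b^Z)+2\sqrt n\,\eta+n\eta\,.$$
Both error terms are at most $\delta\tau/n$. Together with (i), this gives
\begin{equation}\label{eq:near}
Y(p)-Y(b)\leq\delta\,\big(d(p,b)+\tau/n\big)
\end{equation}
for $(Y,b)=(Y^S,b^S)$ and $p\in\{a,\mu_n'\}$, and for $(Y,b)=(Y^Z,b^Z)$ and $p\in\{a,\gamma_n'\}$.

In particular, each of these points $p$ and $b$ minimizes its function $Y$ on $Q$ up to
$2\delta\leq2$. Compare with a point of $Q$ nearest to a mean. By (iii), the values of $F$ at $p$ and
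$b$ are at most
$$\min F+2\eta+\frac{2+C\sqrt\lambda/\varepsilon}{\sqrt n}\leq\min F+\sigma\,.$$
So $p,b\in U_\sigma$, and \eqref{eq:growth} applies. Set $w=d_o+\tau$. Combining \eqref{eq:growth},
\eqref{eq:near} and (iv), we obtain
$$d(p,b)\leq h\,\big(d(p,o')+d(b,o')+\tau\big)+\tau/n\leq2h\,\big(w(p)+w(b)\big)\,.$$
The final bound also holds for any two points at distance at most $\eta$. Hence it holds for any two
consecutive points $p,q$ of the chain
$$\gamma_n\,,\quad\gamma_n'\,,\quad b^Z,\quad a\,,\quad b^S,\quad\mu_n'\,,\quad\mu_n\,.$$
Since $w$ is $1$-Lipschitz and $h\leq1/200$, such points satisfy $d(p,q)\leq5h\,w(p)$ and
$w(q)\leq(1+5h)\,w(p)$. Adding the six steps gives
$$d(\mu_n,\gamma_n)\leq\big((1+5h)^6-1\big)\,w(\gamma_n)\leq40h\,w(\gamma_n)
\leq\Delta\cdot\big(d(\gamma_n,o)+\tau\big)\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Take $\tau=n^{-\alpha}$ and $\varepsilon=(\log n)^{-1/4}$. The coupling does not depend on $o$, so $o$
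may be any independent random point. For the last assertion, note that \eqref{eq:main} with
$\Delta\leq1/2$ implies $d(\gamma_n,o)\leq2d(\mu_n,o)+\tau$.
\end{proof}

\section{Discussion}\label{scn:discussion}

\paragraph{The order $n^{-1/2}$ is optimal.}
Let $M=[0,1]$ and let $X$ be uniform on $\{0,1\}$. Then $\mu_n\in\frac1n\mathbb Z$, and $\gamma_n$ is
the projection of $\frac12+N/(2\sqrt n)$ with $N$ standard normal. The distance from $n\gamma_n$ to
$\mathbb Z$ is asymptotically uniform on $[0,\frac12]$. So for $o=\frac12$ and $\tau\leq n^{-1/2}$, no
coupling has a relative error of smaller order than $n^{-1/2}$. We do not claim that the powers of
$m$, $\sigma$, $\varepsilon$ and of the logarithm are optimal.

\paragraph{The dependence on $\sigma$ is necessary.}
On the same space, let $X=1$ with probability $1/n$ and $X=0$ otherwise. Then $n\mu_n$ converges in law
to a Poisson variable, while $n\gamma_n$ converges to $(1+N)_+$. Hence no bound of the form
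\eqref{eq:main} with $\Delta\to0$ holds uniformly over all distributions. Proposition
\ref{prop:common}, on the other hand, needs no nondegeneracy.

\paragraph{The resolution limit $\tau$ is necessary.}
Let $r_j=4^{-j}$ for $j\geq1$. Let $M$ consist of a point $\mu$, points $p_1,p_2,\dots$ and the set
$K$ of all sequences $x=(x_j)$ of zeros and ones. The distances between distinct points are
$$d(\mu,p_j)=r_j\,,\qquad d(p_i,p_j)=r_i+r_j\,,\qquad d(x,y)=\sup_jr_j|x_j-y_j|\,,$$
$$d(x,\mu)=\tfrac12\,,\qquad d(x,p_j)=\tfrac12+x_jr_j\,.$$
This space satisfies Assumption \ref{as:global}. Let $X=\mu$ with probability $0.9$, and let $X$ be
uniform on $K$ otherwise. For small $\sigma$ the set $U_\sigma$ misses $K$, and conditioning on
$X\in K$ shows that $X$ is nondegenerate. If more than half of the observations equal $\mu$, then
$\mu_n=\mu$. On the other hand,
$$\big(d_x^2(p_j)-d_x^2(\mu)\big)/r_j=x_j\mathbf 1_K(x)+O(r_j)$$
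on the support of $X$. Therefore $(G(p_j)-G(\mu))/r_j=N_0+N_j+o(1)$ almost surely, where $N_0$ is normal
and $N_1,N_2,\dots$ are independent centered normal variables with the same positive variance. This
sequence is unbounded below, while $(F(p_j)-F(\mu))/r_j$ is bounded. So $\gamma_n\neq\mu$ almost surely,
and \eqref{eq:main} fails for $o=\mu$, $\tau=0$ and any $\Delta<1$.

\paragraph{Uniqueness of sample means.}
Inequality \eqref{eq:main} holds for all sample means at once. Hence, if $\Delta\leq1/2$, the set $E_n$
of sample means satisfies
$$\operatorname{diam}E_n\leq4\Delta\cdot\big(d(E_n,o)+\tau\big)$$
with probability at least $1-\varepsilon$. For every nondegenerate distribution, the ambiguity in the
choice of a sample mean is thus negligible, even if the population has a continuum of means.

\paragraph{Other loss functions.}
The proof of Theorem \ref{th:main} uses only that $d_x^2$ is a bounded $2$-Lipschitz function on $M$
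which depends measurably on $x$. So the theorem holds for every such loss, with $F$, $G$ and $\rho$
defined accordingly, and the data may lie in a different space. This includes Fr\'echet $p$-means for
all $p\geq1$, with the loss $\frac2pd_x^p$, and in particular medians.

\paragraph{Noncompact spaces.}
Any moment of order greater than two suffices.

\begin{Th}
Let $M$ be a proper metric space whose balls have finite upper box dimension. Let $X$ be nondegenerate,
with finite moments of some order $s>2$. Fix a compact neighborhood $M_0$ of the set of means, and
define Gaussian means by minimizing over $M_0$. For every $\alpha>0$ there are couplings such that for
every $o\in M_0$, with probability tending to one,
$$d(\mu_n,\gamma_n)\leq n^{1/s-1/2}\,\log^{10}n\cdot\big(d(\gamma_n,o)+n^{-\alpha}\big)\,.$$
\end{Th}

\begin{proof}
Constants may now depend on $X$, $M_0$ and $\alpha$. With probability tending to one, all sample means
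lie in $M_0$ \cite[Theorem 2.3]{BP03}. Rescale so that $M_0$ has diameter at most $1$. On $M_0$ the
function $d_x^2$ is Lipschitz with constant $\ell(x)=2d(x,M_0)+2$. Set $\kappa=n^{1/s}$ and
$$g_x=d_x^2\cdot\mathbf 1\{\ell(x)\leq\kappa\}\,.$$
Since $n\Prb\{\ell(X)>\kappa\}\to0$, we have $F_n=\frac1n\sum_ig_{X_i}$ with probability tending to one.
For $p,q\in M_0$, the increment $T$ of $d_X^2-g_X$ between $p$ and $q$ satisfies
\begin{equation}\label{eq:trunc}
\sqrt n\,|\E T|+(\E T^2)^{1/2}\leq C\big(\sqrt n\,\kappa^{1-s}+\kappa^{1-s/2}\big)\,d(p,q)
\leq\frac{C\kappa}{\sqrt n}\,d(p,q)\,.
\end{equation}
We repeat Section \ref{scn:conclusion} on $M_0$, with $f=\sqrt n\,\E g_X$, $\xi=g_X-\E g_X$,
$\tau=n^{-\alpha}$ and $\varepsilon=(\log n)^{-1/4}$. There are three changes.

First, Proposition \ref{prop:common} is applied to $f/\kappa$ and $\xi/\kappa$. This multiplies $\delta$
by $\kappa$, which also absorbs the larger discretization error $\sqrt n\,\kappa\eta$.

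Second, we let $(Z,G)$ be jointly Gaussian with the covariance of $(g_X,d_X^2)$. By \eqref{eq:trunc}, the
difference of $\sqrt nF+G$ and $f+Z$ has a Lipschitz constant on $Q$ whose expectation is at most
$C\kappa\sqrt{\lambda/n}=o(\delta)$. So \eqref{eq:near} still holds for $p=\gamma_n'$, with probability
tending to one.

Third, Proposition \ref{prop:growth} and statement (iii) remain valid. By \eqref{eq:trunc}, the standard
deviation of $\xi(p)-\xi(q)$ is at most $Cd(p,q)$, and it is at least $\sigma d(p,q)/2$ on $U_\sigma$ for
large $n$. Also $|\xi(p)-\xi(q)|\leq2\kappa\,d(p,q)$. With $\sigma/2$ in place of $\sigma$, the bound
$4k^2\rho^4$ in \eqref{eq:fourth} requires only $k\sigma^2\geq16\kappa^2$, which holds because
$\delta\geq\kappa/\sqrt n$. In \eqref{eq:upper} and (iii) we use Bernstein's inequality instead of
Hoeffding's. It bounds the expected maximum over a ball of radius $r$ by
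$Cr(\sqrt\lambda+\kappa\lambda/\sqrt n)\leq Cr\sqrt\lambda$.

Hence $h$ is multiplied by $C\kappa$, and the claim follows as before.
\end{proof}

\end{document}
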